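# The Erdős–Hajnal conjecture for pure classes and for seven-vertex tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Erdős–Hajnal conjecture for every seven-vertex tournament except possibly the Paley tournament, and for infinitely many prime tournaments that are neither two-colourable nor buildable. The main tool is a general theorem: a proper hereditary class of graphs has the Erdős–Hajnal property if and only if its members contain nearly pure blockades of polynomial width.

## 1. Introduction

Let $\operatorname{tr}(T)$ be the largest size of a transitive vertex set in a tournament $T$. A tournament $H$ has the *Erdős–Hajnal (EH) property* if there is $c>0$ such that $\operatorname{tr}(T)\ge |T|^c$ for every $H$-free tournament $T$. Alon, Pach and Solymosi [1] showed that the Erdős–Hajnal conjecture is equivalent to the assertion that every tournament has this property. They also showed that substitution preserves it.

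### Previous results

Let $P_7$ be the Paley tournament on $\mathbb Z_7$, where $i\to j$ if $j-i\in\{1,2,4\}$. Berger, Choromanski and Chudnovsky [2] proved the EH property for every six-vertex tournament except $P_7$ minus a vertex. Zayat and Ghazal [16] treated some seven-vertex tournaments. The strongest results I know are due to Nguyen, Scott and Seymour, who proved the EH property for:

* *buildable* tournaments, which are obtained by substitution and by adding vertices of in-degree or out-degree at most one [12];
* *two-colourable* tournaments, whose vertex sets are unions of two transitive sets [13].

The second result covers all six-vertex tournaments and all tournaments with a forest backedge graph. These theorems and substitution leave three seven-vertex tournaments uncovered (see Section 6). One of them is $P_7$.

### New results

We settle the other two.

**Theorem 1.** *Every tournament with at most seven vertices, except possibly $P_7$, has the EH property.*

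The two new cases belong to an infinite family.

**Theorem 2.** *Suppose that $V(H)$ is partitioned into a transitive set $X$ and a cyclic triangle, and that two vertices of the triangle have the same out-neighbours in $X$. Then $H$ has the EH property.*

For every $n\ge7$, this family contains a prime $n$-vertex tournament that is neither two-colourable nor buildable. We do not settle $P_7$.

Theorem 2 rests on a general result about graphs. A class is *hereditary* if it is closed under isomorphism and induced subgraphs, and *proper* if it omits some graph. All copies of graphs are induced. Let $\hom(G)$ be the largest size of a clique or stable set in $G$. A class has the EH property if $\hom(G)\ge|G|^c$ for some $c>0$ and all its members $G$.

Disjoint sets $A,B$ form an *$\varepsilon$-pure pair* if, in one of $G$ and $\overline G$, every vertex of $A$ has at most $\varepsilon|B|$ neighbours in $B$ and every vertex of $B$ has at most $\varepsilon|A|$ neighbours in $A$. Following Nguyen [11], call a class $\mathcal C$ *pure* if there is an integer $d\ge1$ with the following property. For every integer $k\ge2$, every $G\in\mathcal C$ with $|G|\ge k^d$ has $k$ disjoint, pairwise $(1/k)$-pure sets, each of size at least $|G|/k^d$.

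**Theorem 3.** *For a hereditary class $\mathcal C$ of graphs, the following are equivalent.*

*(a) $\mathcal C$ has the EH property.*

*(b) There is an integer $d\ge1$ such that, whenever $G\in\mathcal C$, the sets $A,B\subseteq V(G)$ are disjoint, and the vertices of $A$ have distinct neighbourhoods in $B$, we have*
$$|A|\le\big((|B|+1)\hom(G[A])\big)^d.$$

*(c) $\mathcal C$ is proper and pure.*

Purity was known to imply the weaker bound $\hom(G)\ge2^{(\log|G|)^{1-o(1)}}$, by an argument of Fox, Pach and Suk [4]; see [11]. To my knowledge, a polynomial bound had been deduced only under further hypotheses, such as bounded VC-dimension [13], the conditions of [5], or an excluded path [6, 11]. Without the factor $\hom(G[A])$, condition (b) says that the VC-dimension is bounded. Thus Theorem 3 also extends the main theorem of [13].

The implication (a)$\Rightarrow$(b) is immediate. Sections 2 and 3 prove (c)$\Rightarrow$(a), and Section 4 proves (b)$\Rightarrow$(c). Sections 5 and 6 treat tournaments.

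### Tools

A set $S\subseteq V(G)$ is *$\varepsilon$-restricted* if $G[S]$ or its complement has maximum degree at most $\varepsilon|S|$. For nonempty finite sets of integers, $S<T$ means $\max S<\min T$.

**Rödl's theorem [14].** For every proper hereditary class $\mathcal C$ and every $\varepsilon>0$, there is $\delta>0$ such that every $G\in\mathcal C$ has an $\varepsilon$-restricted set of size at least $\delta|G|$.

**The Milliken–Taylor theorem [9, 15], finite form.** For all $n,c$ there is $r$ with the following property. For every $c$-colouring of the triples $S<T<W$ of nonempty subsets of $[r]$, there are nonempty subsets $E_1<\dots<E_n$ of $[r]$ such that all triples $S<T<W$ of nonempty unions of the $E_i$ have the same colour.

**The Sauer–Shelah lemma.** If $m,r\ge1$, then any $(m+1)^r$ distinct subsets of a set of size at most $m$ shatter some $r$-set. That is, they induce all $2^r$ subsets of it.

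## 2. Iterated lifts

A *lift* of a graph $J$ is a graph obtained from $J$ by adding a new vertex $v$, the *apex*, and a new *clone* $u'$ of each $u\in V(J)$, so that:

* **(L1)** for distinct $u,w\in V(J)$, the clone $u'$ is adjacent to $w$ if and only if $u$ is;
* **(L2)** the neighbourhood of $v$ is either the set of all clones or $V(J)$.

Nothing is required of the pairs $uu'$ or $u'w'$. Mycielski's construction is an example. Huang, Zhou and Zhou [6] use a more restrictive kind of lift, together with substitution, for paths. The new point here is that iterating arbitrary lifts forces every graph.

For a hereditary class $\mathcal C$, define
$$\partial\mathcal C=\{J:\text{some lift of }J\text{ belongs to }\mathcal C\}.$$
This is a hereditary subclass of $\mathcal C$, and $\partial$ commutes with taking complements.

Write $G\circ G'$ for the graph obtained by substituting a copy of $G'$, called a *fibre*, for every vertex of $G$. The *powers* of $G$ are $G^1=G$ and $G^{s+1}=G\circ G^s$.

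**Lemma 4.** *For every nonnull graph $Q$ and every $h\ge1$, some power $J$ of $Q$ has the following property. If $\Gamma$ is a graph on $V(J)$ and every copy of $Q$ in $J$ contains both ends of an edge of $\Gamma$, then $\Gamma$ has a clique of size $h$.*

*Proof.* If $s$ sets cover $V(G^s)$, then one of them contains a copy of $G$. Indeed, either the last set meets every fibre, or some fibre is covered by the other $s-1$ sets and induction applies.

Now use induction on $h$. The case $h=1$ is trivial. Suppose that $J$ works for $h$, and put $J^*=Q\circ J^{|Q|}$. Suppose that a graph $\Gamma$ on $V(J^*)$ satisfies the hypothesis but has no clique of size $h+1$.

Then no $\Gamma$-neighbourhood contains a copy of $J$. Hence no fibre of $J^*$ is covered by at most $|Q|$ such neighbourhoods. We can therefore choose one vertex from each fibre in turn, avoiding the $\Gamma$-neighbourhoods of the earlier choices. This gives a copy of $Q$ containing no edge of $\Gamma$, a contradiction. ∎

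**Proposition 5.** *Let $H$ be a graph with $h\ge2$ vertices, and let $Q$ be obtained from $H$ by deleting a vertex. There are a power $J$ of $Q$ and an integer $r$ such that $J\notin\partial^r\mathcal C$ for every hereditary class $\mathcal C$ of $H$-free graphs.*

*Proof.* Take $J$ from Lemma 4 and fix a linear order on $V(J)$. Take $r$ from the Milliken–Taylor theorem with $n=h+\binom h2$ and $c=2^{|J|^2}$.

Suppose that $J\in\partial^r\mathcal C$. Then there are graphs $J=J_0,J_1,\dots,J_r$ such that $J_r$ is $H$-free and each $J_l$ is a lift of $J_{l-1}$. Let $v_l$ be the apex of this lift, and let $\beta_l(u)$ be the clone of $u\in V(J_{l-1})$.

For $i\in V(J)$ and $S=\{l_1<\dots<l_s\}\subseteq[r]$, put
$$i_S=\beta_{l_s}(\cdots\beta_{l_1}(i)\cdots),\qquad i_\emptyset=i.$$
These vertices are distinct, and none is an apex. Applying (L1) repeatedly, largest index first, and then (L2), gives two facts.

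* **(P1)** For $i\ne j$, the adjacency of $i_S$ and $j_T$ is unchanged if we delete from $S$ and $T$ all elements greater than $\max(S\cap T)$. If $S\cap T=\emptyset$, it equals the adjacency of $i$ and $j$.
* **(P2)** For fixed $l$, the adjacency of $v_l$ and $i_S$ depends only on whether $l\in S$, and it differs in the two cases.

Colour each triple $S<T<W$ by the graph on $V(J)$ in which $i<j$ are joined exactly when the adjacency of $i_{S\cup W},j_{T\cup W}$ in $J_r$ differs from that of $i,j$. Take $E_1<\dots<E_n$ from the Milliken–Taylor theorem, and let $\Gamma$ be the common colour.

*Every copy of $Q$ in $J$ contains an edge of $\Gamma$.* Suppose instead that $i^1<\dots<i^{h-1}$ induce $Q$ in $J$ and are stable in $\Gamma$. For each $s$, choose either $i^s_{E_s}$ or $i^s_{E_s\cup E_h}$. Every such choice induces $Q$, with the same labelling. For pairs in which both vertices use $E_h$, this follows from the definition of $\Gamma$. For the other pairs it follows from (P1). Fix $l\in E_h$. By (P2), we can make the choices so that $v_l$ has any prescribed neighbourhood in this copy of $Q$. This gives a copy of $H$, a contradiction.

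By Lemma 4, $\Gamma$ has a clique of size $h$. Name its vertices $1,\dots,h$ in increasing order, and identify $V(H)$ with $[h]$. Let $\Phi$ be the set of pairs in $[h]$ on which $J$ and $H$ disagree. Rename $E_1,\dots,E_n$, in order, as
$$D_1;\quad D_2,W_{12};\quad D_3,W_{13},W_{23};\quad\dots;\quad D_h,W_{1h},\dots,W_{h-1,h}.$$
Define
$$S_i=D_i\cup\bigcup\{W_e:e\in\Phi,\ i\in e\}.$$

Consider $i<j$. If $ij\notin\Phi$, then $S_i\cap S_j=\emptyset$. By (P1), the pair $i_{S_i},j_{S_j}$ has the same adjacency as $i,j$ in $J$.

If $ij\in\Phi$, then $S_i\cap S_j=W_{ij}$. Let $S$ and $T$ be the parts of $S_i$ and $S_j$, respectively, that precede $W_{ij}$. The set $S$ contains $D_i$ and lies entirely before $D_j$, while $T$ begins with $D_j$. Thus $S<T<W_{ij}$, and all three are nonempty unions of the sets $E_s$. Since $ij\in E(\Gamma)$, (P1) shows that the adjacency of $i_{S_i},j_{S_j}$ is opposite to that of $i,j$ in $J$.

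Hence the vertices $i_{S_i}$ induce $H$ in $J_r$, a contradiction. ∎

## 3. Purity implies the EH property

We first transfer the EH property from $\partial\mathcal C$ to $\mathcal C$. Lemmas 6 and 7 adapt the iterative sparsification argument of Nguyen, Scott and Seymour [13]. Two disjoint sets are *anticomplete* if there are no edges between them.

**Lemma 6.** *Let $\mathcal C$ be hereditary and pure, and suppose that $\partial\mathcal C$ has the EH property. There is $a\ge1$ such that, for every integer $q\ge64$, every $F\in\mathcal C$ of maximum degree at most $|F|/q$ has either*

1. *a $q^{-3}$-restricted set of size at least $q^{-a}|F|$, or*
2. *anticomplete sets $U,Y$ with $|U|\ge q^{-a}|F|$ and $|Y|\ge(1-3/q)|F|$.*

*Proof.* Let $d$ witness purity, and let $c\in(0,1]$ be an EH exponent for $\partial\mathcal C$. Put
$$e=\lceil4/c\rceil,\quad a=d(e+2)+1,\quad k=q^{e+1},\quad w=\lceil q^{-a}|F|\rceil.$$
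If $|F|\le q^a$, a single vertex gives outcome 1. So assume that $|F|>q^a$. Then $w+1\le3q^{-a}|F|$.

Apply purity with parameter $qk$, and keep $k$ of the sets, say $B_1,\dots,B_k$. They are pairwise $1/(qk)$-pure, and
$$|B_i|\ge q^{1-a}|F|\ge2(w+1).$$
Let $J$ be the graph on $[k]$ whose edges correspond to the dense pairs.

Suppose that $J$ has a clique or stable set of size $q^4$. Choose a random $w$-subset of each corresponding $B_i$, and let $S$ be their union. In the appropriate one of $F[S]$ and $\overline F[S]$, the expected average degree is at most
$$w+\frac{|S|}{qk}\le2q^{-4}|S|.$$
Fix a choice meeting this bound. At least half the vertices of $S$ have degree at most $4q^{-4}|S|$. They form an $8q^{-4}$-restricted set of size at least $w$, giving outcome 1. We may thus assume that $\hom(J)<q^4$.

A vertex of $B_j$ disagrees with $J$ on at most $|B_i|/(qk)$ vertices of $B_i$, for $i\ne j$. So any $k$ vertices from the other sets exclude at most half of $B_i$. We can therefore greedily choose $z_i\in B_i$ so that $i\mapsto z_i$ is a copy of $J$. We can then choose $U_i\subseteq B_i\setminus\{z_i\}$ of size $w$ so that every vertex of $U_i$ has the same adjacency as $z_i$ to every $z_j$ with $j\ne i$.

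Let $Z=\bigcup_i(U_i\cup\{z_i\})$. Then $|Z|=k(w+1)\le|F|/q$. For $v\in V(F)\setminus Z$, define
$$I(v)=\{i:v\text{ is nonadjacent to }z_i\text{ and has a neighbour in }U_i\}.$$
For each $i\in I(v)$, take a neighbour of $v$ in $U_i$ as the clone of $z_i$. With apex $v$, this gives a lift of $J[I(v)]$ in $F$. Hence $J[I(v)]\in\partial\mathcal C$, and so
$$|I(v)|\le\hom(J)^{1/c}\le q^e=k/q.$$

By averaging, some $i$ belongs to $I(v)$ for at most $|F|/q$ vertices $v$. Delete these vertices, the neighbours of $z_i$, and $Z$. At least $(1-3/q)|F|$ vertices remain, and they are anticomplete to $U_i$. ∎

**Lemma 7.** *If $\mathcal C$ is proper, hereditary and pure, and $\partial\mathcal C$ has the EH property, then $\mathcal C$ has the EH property.*

*Proof.* Take $a$ from Lemma 6. The same value works for the class of complements. By Rödl's theorem, there is $D\ge a+1$ such that every $G\in\mathcal C$ has a $(1/128)$-restricted set of size at least $64^{-D}|G|$. Put $\tau=1/(12D)$.

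A *cograph* is a graph built from single vertices by disjoint unions and complete joins. Every cograph on $s$ vertices has a clique or stable set of size at least $\sqrt s$. It therefore suffices to show that every $G\in\mathcal C$ has an induced cograph of size at least $|G|^\tau$.

Let $G$ be a smallest counterexample, and put $n=|G|$. Then $n^\tau>2$, so $n>64^{2D}$. Call an integer $q\ge64$ *good* if $G$ has a $1/(2q)$-restricted set of size at least $q^{-D}n$. Thus $64$ is good.

We claim that if $q$ is good, then so is $q^2$. Suppose not, and let $S$ witness that $q$ is good. By complementing if necessary, assume that $G[S]$ has maximum degree at most $|S|/(2q)$. Lemma 6 applies to every induced subgraph $F$ of $G[S]$ with $|F|\ge|S|/2$. For such $F$ we have $q^{-a}|F|\ge q^{-2D}n$. Outcome 1 would make $q^2$ good, so outcome 2 always holds.

Apply outcome 2 repeatedly, starting with $G[S]$ and continuing each time inside $Y$. Each step loses at most $3|S|/q$ vertices. We obtain $\lfloor q/6\rfloor\ge\sqrt q$ pairwise anticomplete sets, each of size at least $q^{-2D}n$. By minimality of $G$, their union contains an induced cograph of size at least
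$$\sqrt q\,(q^{-2D}n)^\tau\ge n^\tau.$$
This contradiction proves the claim.

Consequently there is a good $q$ with $q\le n^{1/(2D)}<q^2$. Its witness $S$ has size at least $q^D\ge2q$. A greedy choice gives a clique or stable set of size at least
$$\frac{|S|}{|S|/(2q)+1}\ge q>n^{1/(4D)}\ge n^\tau.$$
This is a cograph, a contradiction. ∎

We also need the substitution theorem of [1] relative to a class. Its proof is unchanged, and we include it.

**Lemma 8.** *Let $\mathcal C$ be hereditary. Suppose that, for $i=1,2$, the $H_i$-free members of $\mathcal C$ have the EH property. If $H$ is obtained by substituting $H_2$ for a vertex $u$ of $H_1$, then the $H$-free members of $\mathcal C$ have the EH property.*

*Proof.* Let $G\in\mathcal C$ have $n\ge2$ vertices, and put $p=|H_1|$. For a fixed sufficiently large integer $b$, every set of $s=\hom(G)^b$ vertices contains both $H_1$ and $H_2$.

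Suppose that $n\ge s^{p+1}$. By double counting, $G$ has at least $\binom np/\binom sp\ge(n/s)^p$ copies of $H_1$. Some embedding of $H_1-u$ therefore has at least $n/s^p\ge s$ extensions. The extending vertices contain $H_2$, so $G$ contains $H$. Thus every $H$-free $G$ satisfies $n<\hom(G)^{b(p+1)}$. ∎

**Proof of (c)$\Rightarrow$(a).** We show by induction on $|H|$ that every pure hereditary class $\mathcal C$ of $H$-free graphs has the EH property. The case $|H|=1$ is trivial.

Take $Q,J,r$ from Proposition 5. Every subclass of a pure class is pure, so the $Q$-free members of $\mathcal C$ have the EH property by induction. By repeated use of Lemma 8, so do the $J$-free members. Proposition 5 shows that these include every member of the hereditary class $\partial^r\mathcal C$. Now apply Lemma 7 successively to $\partial^{r-1}\mathcal C,\dots,\partial\mathcal C,\mathcal C$. ∎

## 4. Few neighbourhoods imply purity

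Throughout this section, $\mathcal C$ satisfies (b) with exponent $d$.

First, $\mathcal C$ is proper. For large $m$, a random graph on $2^m$ vertices has no clique or stable set larger than $2m$, with positive probability. Add $m$ vertices on which the original vertices have distinct neighbourhoods. The resulting graph violates (b).

To prove purity, we partition much of the graph into sets of near-twins, as in [4, 8]. We combine this with the counting method of Kleitman and Winston [7], which was used for the Erdős–Hajnal problem in [3].

**Lemma 9.** *Let $q$ be an integer sufficiently large in terms of $d$. Put $N=q^{3d}$ and $\delta=N^{-3}$. Let $G\in\mathcal C$, and let $X\subseteq V(G)$ with $|X|\ge N$. Then some $C\subseteq X$ with $|C|\ge\delta|X|$ is either $(1/q)$-restricted or satisfies*
$$|N_G(u)\triangle N_G(u')|\le2|G|/q\qquad\text{for all }u,u'\in C.\tag{1}$$

*Proof.* Suppose not. Call $u,u'$ *close* if $|N_G(u)\triangle N_G(u')|\le|G|/q$. Every vertex is close to fewer than $\delta|X|$ vertices of $X$. Put $\ell=\lceil3q\ln N\rceil$, so that $(1-1/q)^\ell\le\delta$.

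We count the stable sets of size $2\ell$ in $X$. For each $Y\subseteq X$, fix an order obtained by repeatedly removing a vertex of maximum degree in what remains of $G[Y]$. Let $u$ be the first vertex of a stable set $I\subseteq Y$. Then $I\setminus\{u\}$ lies among the later nonneighbours of $u$. Since $X$ has no $(1/q)$-restricted subset of size at least $\delta|X|$, the number of these nonneighbours is at most
$$\max\{\delta|X|,\ (1-1/q)|Y|\}.$$
Repeat this step $\ell$ times, starting with $Y=X$. We select $\ell$ vertices of $I$, and they determine a set of size at most $\delta|X|$ containing the rest. Hence there are at most $\delta^\ell|X|^{2\ell}$ stable sets of size $2\ell$. The same bound holds for cliques.

Choose a uniformly random $N$-subset $A$ of $X$. The probability that it contains a close pair, or a clique or stable set of size $2\ell$, is at most
$$N^2\delta+2(N^2\delta)^\ell\le3/N<1.$$
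Fix $A$ containing none of these.

Now sample $\ell$ vertices of $G$ independently and uniformly, and let $B$ be the resulting set. Two given vertices of $A$ have the same neighbourhood in $B$ with probability at most $(1-1/q)^\ell\le N^{-3}$. So some choice of $B$ distinguishes all vertices of $A$. Applying (b) to $A\setminus B$ and $B$ gives
$$q^{3d}-\ell\le\big(2\ell(\ell+1)\big)^d.$$
This is false for large $q$, because $\ell=O_d(q\log q)$. ∎

**Proof of (b)$\Rightarrow$(c).** Given $k\ge2$, put $q=k^e$, where $e\ge9$ is a fixed integer large enough for Lemma 9. Define $N,\delta$ as in that lemma. Choose an integer $D$, independent of $k$, with $k^D\ge4k/\delta$. Let $G\in\mathcal C$ have $n\ge k^D$ vertices.

Suppose that $G$ has a $(1/q)$-restricted set $R$ with $|R|\ge\delta n/2$. Take $k$ disjoint subsets of $R$, each of size $\lfloor|R|/k\rfloor\ge|R|/(2k)\ge n/k^D$. They are pairwise $(2k/q)$-pure, which suffices.

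Otherwise, repeated use of Lemma 9 gives disjoint sets $C_1,\dots,C_L$ that satisfy (1), have size $w=\lceil\delta n/2\rceil$, and together cover more than $n/2$ vertices. Since $w\le\delta n$, we have $L\ge k$.

For $i\ne j$, let $\mu_{ij}$ be the probability that a random vertex of $C_j$ is adjacent to exactly one of two independent random vertices of $C_i$. By (1),
$$\sum_{j\ne i}\mu_{ij}\le\frac{2n}{qw}\le\frac{4L}{q}.$$
Thus the average of the $\mu_{ij}$ is at most $8/q$. We can therefore select $k$ of the sets for which the sum of the $\mu_{ij}$ is at most $8k^2/q$.

Let $\rho$ be the edge density between $C_i$ and $C_j$. Compare two independent random pairs in $C_i\times C_j$ by changing one end at a time. This gives
$$\min(\rho,1-\rho)\le2\rho(1-\rho)\le\mu_{ij}+\mu_{ji}.$$
Between two selected sets, call the pairs of the less frequent kind (edges or nonedges) *exceptional*. There are at most $8k^2w^2/q$ exceptional pairs in total.

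Delete every vertex that lies in more than $w/(2k)$ exceptional pairs. At most $32k^3w/q\le w/2$ vertices are deleted. The remaining $k$ sets are pairwise $(1/k)$-pure, and each has size at least $w/2\ge n/k^D$. This completes the proof of Theorem 3. ∎

## 5. Proof of Theorem 2

Write $K\Rightarrow L$ if all edges between the disjoint sets $K,L$ are directed from $K$ to $L$. A vertex set is *strong* if it induces a strongly connected tournament.

**Proposition 10.** *Let $H$ be as in Theorem 2. There is an integer $s$ with the following property. If $T$ is $H$-free, the sets $A,B\subseteq V(T)$ are disjoint, and the vertices of $A$ have distinct out-neighbourhoods in $B$, then*
$$|A|\le(|B|+1)^s\operatorname{tr}(T[A])^3.$$

*Proof.* The *type* of a vertex on a sequence of other vertices is the binary word recording which of them are its out-neighbours.

Let $a\to b\to c\to a$ be the triangle of $H$, where $b,c$ have the same out-neighbours in the transitive part. List the transitive part in its transitive order, and let $p$ be its length. Let $\alpha$ be the type of $a$ on this sequence, and let $\beta$ be the common type of $b,c$. Enlarging $H$ by appending one vertex to the sequence if necessary, we may assume that $\alpha\ne\beta$.

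A *test* is a sequence $X$ of $2p$ vertices of $B$ in transitive order. Let $P(X)$ and $Q(X)$ be the sets of vertices of $A$ whose types on $X$ are the concatenations $\alpha\beta$ and $\beta\alpha$, respectively. These two sets are disjoint.

**Claim 1.** *If $K\subseteq P(X)$ and $L\subseteq Q(X)$ are strong, then $K\Rightarrow L$ or $L\Rightarrow K$.*

Suppose that $x\in K$ has both an out-neighbour and an in-neighbour in $L$. Since $L$ is strong, there are $y,z\in L$ with $x\to y\to z\to x$. Together with the first half of $X$, these vertices induce $H$. So every $x\in K$ satisfies $\{x\}\Rightarrow L$ or $L\Rightarrow\{x\}$. Using the second half of $X$, the same holds with $K$ and $L$ exchanged. These two statements imply the claim.

We may assume that $A$ and $B$ are nonempty. Put
$$m=|B|,\quad t=\operatorname{tr}(T[A]),\quad r=2^{2p},\quad R=(m+1)^r.$$
Every subset of $A$ has at most $t$ strong components, because one vertex from each component forms a transitive set. Also, every $r$-vertex tournament contains a transitive set of size $2p$. The Sauer–Shelah lemma therefore gives:

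$(*)$ *If $R$ vertices of $A$ have distinct out-neighbourhoods in $B'\subseteq B$, then for some test $X$ in $B'$, they include a vertex of $P(X)$ and a vertex of $Q(X)$.*

Enumerate $B=\{u_1,\dots,u_m\}$. For $0\le j\le m$, a *$j$-class* is a maximal subset of $A$ whose vertices have the same type on $(u_1,\dots,u_j)$. Call it *large* if it has at least $tR$ vertices.

**Claim 2.** *For each $j$, there are fewer than $R^2t^2$ large $j$-classes.*

In each large $j$-class, choose a strong subset $S$ with at least $R$ vertices. By $(*)$, there is a test $X$ such that $S$ meets both $P(X)$ and $Q(X)$. Label $S$ by $(X,K,L)$, where $K$ and $L$ are strong components of $T[P(X)]$ and $T[Q(X)]$ that meet $S$. There are at most $m^{2p}t^2\le Rt^2$ labels.

If the claim fails, then $R$ of the chosen sets have the same label $(X,K,L)$. Apply $(*)$ to one representative of each, with $B'=\{u_1,\dots,u_j\}$. Each chosen set has constant type on $B'$. We thus obtain a test $X'$ and two of these sets with $S\subseteq P(X')$ and $S'\subseteq Q(X')$.

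Claim 1 applies both to $K,L$ and to $S,S'$. Exchanging names if necessary, assume that $K\Rightarrow L$ and $S\Rightarrow S'$. Both $S$ and $S'$ meet both $K$ and $L$, so we may choose
$$x\in K\cap S',\qquad y\in L\cap S.$$
Then $x\to y$ and $y\to x$, a contradiction. This proves Claim 2.

We may assume that the $0$-class $A$ is large, since otherwise $|A|<tR$. The $m$-classes are singletons and are not large. So every vertex lies, for some $j\in[m]$, in a non-large $j$-class contained in a large $(j-1)$-class. Each $(j-1)$-class contains at most two $j$-classes. Hence
$$|A|\le m\cdot R^2t^2\cdot2tR\le(m+1)^{3r+2}t^3.\qquad∎$$

**Proof of Theorem 2.** Given a linear order of a tournament $T$, its *backedge graph* $G$ joins $u<v$ when $v\to u$. Cliques and stable sets of $G$ are transitive in $T$. Conversely, by the Erdős–Szekeres theorem on monotone subsequences, a transitive set of size $t$ contains a clique or stable set of $G$ of size at least $\sqrt t$.

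Let $\mathcal C$ be the hereditary class of all backedge graphs of $H$-free tournaments. Take $G\in\mathcal C$, arising from $T$, and take $A,B$ as in Theorem 3(b). The vertices of $B$ divide the order into $|B|+1$ intervals. Vertices of $A$ in the same interval have distinct out-neighbourhoods in $B$. Applying Proposition 10 in each interval gives
$$|A|\le(|B|+1)^{s+1}\hom(G[A])^6.$$
By Theorem 3, $\mathcal C$ has the EH property. Since $\operatorname{tr}(T)\ge\hom(G)$, so does $H$. ∎

## 6. Seven-vertex tournaments

Neumann-Lara [10] proved that every tournament with at most six vertices is two-colourable, and that exactly four seven-vertex tournaments are not, up to isomorphism. We identify these four.

For a matching $M\subseteq\mathbb Z_3\times\mathbb Z_3$, define $T(M)$ on the vertices $v,a_i,b_i$ $(i\in\mathbb Z_3)$ by
$$a_i\to a_{i+1},\qquad b_i\to b_{i+1},\qquad b_i\to v\to a_i.$$
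Put $b_j\to a_i$ if $(i,j)\in M$, and $a_i\to b_j$ otherwise. Consider the following four choices.

| Tournament | $M$ |
|---|---|
| $W_0$ | $\emptyset$ |
| $W_2$ | $\{(0,0),(1,1)\}$ |
| $W_3$ | $\{(0,0),(1,1),(2,2)\}$ |
| $P_7$ | $\{(0,0),(1,2),(2,1)\}$ |

The last is the Paley tournament, via $(v,a_0,a_1,a_2,b_0,b_1,b_2)=(0,1,2,4,6,3,5)$.

*None is two-colourable.* Suppose that there is a red–blue colouring with transitive classes, with $v$ red. Some $a_i$ and some $b_j$ are red. Every such red pair has $(i,j)\in M$, since otherwise it forms a cyclic triangle with $v$. This rules out $W_0$. As $M$ is a matching, the other four vertices are blue.

In each remaining case there is another pair $(i',j')\in M$ with $i'=i+1$ or $j'=j-1$. Accordingly, $\{a_{i'},a_{i'+1},b_{j'}\}$ or $\{a_{i'},b_{j'-1},b_{j'}\}$ is a blue cyclic triangle, a contradiction.

*Both $W_2$ and $W_3$ satisfy the hypothesis of Theorem 2.* In each, the set
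$$X=\{a_1,a_2,b_2,b_0\}$$
has source $a_1$ and sink $b_0$, so it is transitive. The other vertices form the cyclic triangle $v\to a_0\to b_1\to v$. Both $a_0$ and $b_1$ have out-neighbourhood $\{a_1,b_2\}$ in $X$.

*The four are pairwise nonisomorphic.* They have respectively $3,1,0,0$ vertices of out-degree four. The tournament $W_3$ has a transitive set of size four. The tournament $P_7$ has none, since each of its out-neighbourhoods is a cyclic triangle.

**Proof of Theorem 1.** By Neumann-Lara's theorem, a tournament with at most seven vertices is two-colourable or is one of $W_0,W_2,W_3,P_7$. Two-colourable tournaments have the EH property by [13]. The tournament $W_0$ is obtained from cyclic triangles by substitution, so it has the property by [1]. Theorem 2 covers $W_2$ and $W_3$. ∎

### The examples lie outside the earlier classes

A *module* is a vertex set in which no outside vertex has both an in-neighbour and an out-neighbour. A tournament is *prime* if its only module with at least two vertices is the whole vertex set.

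A module containing two vertices of a cyclic triangle contains the third. In $W_2$ and $W_3$, the following triples are cyclic:

* $a_0a_1a_2$ and $b_0b_1b_2$;
* $va_ib_j$ for $(i,j)\notin M$;
* $a_ia_{i+1}b_i$ and $a_ib_{i-1}b_i$ for $(i,i)\in M$.

Closing any pair under these triples gives all seven vertices. Thus $W_2$ and $W_3$ are prime. All their in-degrees and out-degrees are at least two, so neither is buildable.

For larger examples, append vertices $x_1,\dots,x_k$ to the end of the transitive set $X$ of $W_3$. Let the out-neighbourhood of $x_i$ in the triangle $\{v,a_0,b_1\}$ be $\{v\}$ for odd $i$, and $\{a_0,b_1\}$ for even $i$. Theorem 2 applies to the resulting tournament. It contains $W_3$, so it is neither two-colourable nor buildable.

It is also prime. A module with two vertices of $W_3$ contains $W_3$, and hence every $x_i$. Any other module with at least two vertices contains some $x_i$. It cannot contain a vertex $z$ of the triangle, since $z\to a_1\to x_i$ would force it to contain $a_1$ too. So it is an interval of the transitive part, and contains two consecutive terms of $b_0,x_1,\dots,x_k$. But consecutive terms have different out-neighbourhoods in the triangle, a contradiction.

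## References

1. N. Alon, J. Pach and J. Solymosi, Ramsey-type theorems with forbidden subgraphs, *Combinatorica* 21 (2001).
2. E. Berger, K. Choromanski and M. Chudnovsky, On the Erdős–Hajnal conjecture for six-vertex tournaments, arXiv:1508.04992.
3. M. Bucić, J. Fox and H. T. Pham, Equivalence between Erdős–Hajnal and polynomial Rödl and Nikiforov conjectures, preprint (2024).
4. J. Fox, J. Pach and A. Suk, Erdős–Hajnal conjecture for graphs with bounded VC-dimension, arXiv:1710.03745.
5. S. Huang, Y. Ju and Y. Zhou, Erdős–Hajnal conjecture beyond five-vertex graphs, arXiv:2606.06258.
6. S. Huang, Y. Zhou and Y. Zhou, The Erdős–Hajnal property for paths, arXiv:2611.01963.
7. D. Kleitman and K. Winston, On the number of graphs without 4-cycles, *Discrete Math.* 41 (1982).
8. L. Lovász and B. Szegedy, Regularity partitions and the topology of graphons, in *An Irregular Mind* (2010).
9. K. Milliken, Ramsey's theorem with sums or unions, *J. Combin. Theory Ser. A* 18 (1975).
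10. V. Neumann-Lara, The 3 and 4-dichromatic tournaments of minimum order, *Discrete Math.* 135 (1994).
11. T. Nguyen, Erdős–Hajnal for excluding paths, arXiv:2610.24887.
12. T. Nguyen, A. Scott and P. Seymour, Induced subgraph density. IV. New graphs with the Erdős–Hajnal property, arXiv:2307.06455.
13. T. Nguyen, A. Scott and P. Seymour, Induced subgraph density. VI. Bounded VC-dimension, arXiv:2312.15572.
14. V. Rödl, On universality of graphs with uniformly distributed edges, *Discrete Math.* 59 (1986).
15. A. Taylor, A canonical partition relation for finite subsets of $\omega$, *J. Combin. Theory Ser. A* 21 (1976).
16. S. Zayat and S. Ghazal, About the Erdős–Hajnal conjecture for seven-vertex tournaments, arXiv:2010.12331.
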